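# The optimal exponents of nonnegative rank and positive semidefinite rank

Claude

*Autonomous unpublished manuscript*

## Abstract

Moitra's algorithm decides whether an $n\times n$ matrix has nonnegative rank at most $r$ in time $n^{O(r^2)}$. The best known lower bound, due to Arora, Ge, Kannan and Moitra, excludes only time $n^{o(r)}$ under the Exponential Time Hypothesis (ETH). We close this gap: under ETH the optimal exponent is $\Theta(r^2)$, even if an inverse-polynomial error is allowed. For positive semidefinite rank, over the reals or the complex numbers, we show that the optimal exponent is $\Theta(r^4)$. We also prove that MIN PSD RANK is NP-hard, answering a question of Gouveia, Robinson and Thomas.

## 1. Introduction

Let $M$ be a nonnegative $m\times n$ matrix. Its *nonnegative rank* $\operatorname{rank}_+M$ is the least $r$ such that $M_{ab}=\langle q_a,p_b\rangle$ for nonnegative vectors $q_a,p_b\in\mathbb R^r$. Its *psd rank* over $\mathbb F\in\{\mathbb R,\mathbb C\}$ is the least $r$ such that $M_{ab}=\operatorname{tr}(Q_aP_b)$ for positive semidefinite (psd) matrices $Q_a,P_b\in\mathbb F^{r\times r}$.

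Write $\mathbb H_r$ for the real vector space of self-adjoint $r\times r$ matrices over $\mathbb F$. Its dimension $D_r$ is $r(r+1)/2$ over $\mathbb R$ and $r^2$ over $\mathbb C$.

### Previous results

**Nonnegative rank.** Vavasis [12] proved that deciding whether $\operatorname{rank}_+M=\operatorname{rank}M$ is NP-hard. Arora, Ge, Kannan and Moitra [2] gave a polynomial-time algorithm for each fixed $r$, with running time $(mn)^{O(r^2)}$ when $\operatorname{rank}M=r$. They also showed that an $(mn)^{o(r)}$ algorithm would refute ETH. Moitra [7] extended the $(mn)^{O(r^2)}$ bound to all matrices. To our knowledge, neither exponent has been improved. Vandaele [11] gives a recent account of the area and proves hardness of a different problem, best rank-two approximation.

**Psd rank.** Gouveia, Robinson and Thomas [5] introduced MIN PSD RANK: given a nonnegative matrix of rank $D_r$, decide whether its psd rank has the smallest possible value, $r$. Working over $\mathbb R$, they gave an $(mn)^{O(r^5)}$ algorithm and left NP-hardness open. Shitov proved that the general psd rank problem is $\exists\mathbb R$-complete [9] and is polynomial for each fixed $r$ [10]. His hardness reduction increases $r$ for every unknown it encodes and does not address matrices of rank $D_r$. We know of no earlier lower bound on the exponent for fixed $r$.

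### New results

**Theorem 1.** Assume ETH. There are constants $\alpha>0$ and $r_0$ such that the following holds for every fixed $r\ge r_0$. No algorithm running in time $O(n^{\alpha r^2})$ can, given $M\in\{0,\dots,n\}^{n\times n}$ of rank $r$, distinguish between these two cases:

- $\operatorname{rank}_+M=r$;
- every matrix of nonnegative rank at most $r$ differs from $M$ by more than $1$ in some entry.

Thus the exponents of the $(mn)^{O(r^2)}$ algorithms in [2] and [7] are optimal up to a constant factor. In particular, ETH excludes time $f(r)(mn)^{o(r^2)}$ for every function $f$.

**Theorem 2.** Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$.

(a) Assume ETH. There are constants $\alpha>0$ and $r_0$ such that, for every fixed $r\ge r_0$, no $O(n^{\alpha r^4})$-time algorithm decides whether a matrix $M\in\{0,\dots,n\}^{n\times n}$ of rank $D_r$ has psd rank $r$.

(b) With $r$ part of the input, MIN PSD RANK is strongly NP-hard. It is also W[1]-hard with parameter $r$.

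(c) Whether a nonnegative integer $m\times n$ matrix with $L$-bit entries has psd rank at most $r$ can be decided in time $f(r)(mn)^{O(r^4)}L^{O(1)}$, for a computable function $f$.

The lower bounds are the contribution of this paper. Part (c) is a count of variables in the approach of [5, 10], included to show that (a) is tight.

### Method

We follow the strategy that Cohen-Addad, Colin de Verdière, Marx and de Mesmay [3] developed for cutting problems on surfaces. A reduction that arranges $T$ gadgets in a grid gives only an exponent of order $\sqrt T$. Their idea is to replace the grid by the best-connected structure that the parameter can pay for. For the genus this is a 4-regular expander, which gives the exponent $T/\log T$.

In our setting the gadgets sit in the entries of an unknown change of basis $A$. There is room for $\Theta(r^2)$ gadgets for nonnegative rank and $\Theta(r^4)$ for psd rank. Each row of $M$ can test one column of $A$, and each column of $M$ can test one row of $A^{-1}$. The structure available is therefore the rook's graph, whose large degree also removes the logarithmic loss. As in [3], a tight budget forces every gadget to represent a discrete value. Here the budget comes from the quadratic term in the inverse of a triangular matrix.

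Section 2 treats the tiling problem. Section 3 encodes it by linear tests on $A$ and $A^{-1}$. Sections 4 and 5 realize those tests by factorizations, and Section 6 proves the upper bound.

We write $[k]=\{1,\dots,k\}$, and $\chi_e$ denotes the standard unit vector with index $e$.

## 2. Rook tiling

An instance of **Rook Tiling** has an order $k\ge1$, a domain size $N\ge2$, and a set of *forbidden patterns*. A pattern is a list $(c_1,a_1),\dots,(c_t,a_t)$ with $1\le t\le3$ and $a_l\in[N]$, whose cells $c_l\in[k]^2$ lie in one row or in one column. A *solution* is a map $x:[k]^2\to[N]$ such that every forbidden pattern has an index $l$ with $x_{c_l}\ne a_l$. There are $O(k^4N^3)$ possible patterns.

The next lemma is a variant of known lower bounds for constraint graphs of polynomial degree, due to Alon and Marx [1]; see also [4]. We include a short proof.

**Lemma 3.** Assume ETH. There are constants $\beta>0$ and $k_0$ such that, for every fixed $k\ge k_0$, Rook Tiling of order $k$ has no $O(N^{\beta k^2})$-time algorithm.

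*Proof.* By ETH and the sparsification lemma [6], there is an $s>0$ such that 3-SAT with $m$ clauses has no $O(2^{sm})$-time algorithm.

Split the clauses of a formula into $k$ groups of size at most $\lceil m/k\rceil$. Let $W_i$ be the set of variables occurring in group $i$. The *type* of a variable is the set of indices $i$ such that it lies in $W_i$. Distribute the variables of each type as evenly as possible among classes $C_1,\dots,C_k$. There are at most $2^k$ types, so
$$|W_i\cap C_j|\le |W_i|/k+2^k\le 3m/k^2+3+2^k .$$
Hence, for some $N=O_k(2^{3m/k^2})$, we can fix for each cell $(i,j)$ a surjection from $[N]$ onto the truth assignments of $W_i\cap C_j$.

In each column, forbid every pair of cell values that disagree on a variable. The variables of a clause in group $i$ lie in at most three cells of row $i$. Forbid the values of those cells that falsify the clause. Each variable belongs to a single column, so the instance is solvable exactly when the formula is satisfiable.

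The construction takes time $(kmN)^{O(1)}$. With $\beta=s/3$ and $k$ sufficiently large, an $O(N^{\beta k^2})$ algorithm would therefore solve 3-SAT in time $O(2^{sm})$. ∎

The $k$-Clique problem on an $N$-vertex graph also reduces in polynomial time to Rook Tiling of order $k$. For any two cells of the first row, forbid all pairs of equal or nonadjacent vertices. So Rook Tiling, with $N$ in unary, is NP-hard, and it is W[1]-hard with parameter $k$.

## 3. Encoding a tiling in a matrix and its inverse

Let $J$ be the disjoint union of $J_1=[k]\times[2]$, $J_2=[k]\times[3]$ and $J_3=[k]$, so that $|J|=6k$. An index $e\in J_i$ has *level* $\ell(e)=i$.

In this paper, a square matrix whose indices have levels in $\{1,2,3\}$ is called *unitriangular* if it agrees with the identity at every position $(e,f)$ with $\ell(e)\ge\ell(f)$. These matrices form a group, in which $(I+E)^{-1}=I-E+E^2$. On the index set $J$, a unitriangular matrix and its inverse have the form
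$$
A=\begin{pmatrix}I&X&Z\\0&I&Y\\0&0&I\end{pmatrix},\qquad
B=A^{-1}=\begin{pmatrix}I&-X&XY-Z\\0&I&-Y\\0&0&I\end{pmatrix}.
\tag{1}
$$

A *test* is a pair $(e,g)$ with $e\in J$ and $g\in\mathbb Z^J$, marked as a row test or a column test. The *value* of a row test is $(Bg)_e$, and the value of a column test is $(A^{\mathsf T}g)_e$. The diagonal entries of $A$ and $B$ equal $1$. So every affine function with integer coefficients of the entries of one row of $B$, or of one column of $A$, is the value of a test.

From now on, put
$$R=100kN^2 .$$

**Proposition 4.** From a Rook Tiling instance one can compute, in time $R^{O(1)}$, a list of tests with $\|g\|_1\le R$ and the following properties.

(i) If the instance is solvable, there is a unitriangular $A$ for which every test value is nonnegative and all entries of $A$ and $A^{-1}$ have absolute value at most $R$.

(ii) If some real unitriangular $A$ gives every test a value at least $-1/R$, then the instance is solvable.

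*Proof.* For a cell $c=(i,j)$, name the entries of the $2\times3$ block $(i,j)$ of $X$ and of the $3\times1$ block $(j,i)$ of $Y$ as follows:
$$
X_{ij}=\begin{pmatrix}\sigma_c&u_c&\lambda_c\\ w_c&z_c&*\end{pmatrix},\qquad
Y_{ji}=\begin{pmatrix}\mu_c\\ v_c\\ \tau_c\end{pmatrix}.
$$
The entry $*$ is unused. With these names,
$$
(XY)_{(i,1),i}=\sum_{c\text{ in row }i}(\sigma_c\mu_c+u_cv_c+\lambda_c\tau_c).
\tag{2}
$$

We impose the conditions below. An inequality $F\ge F'$ stands for the test with value $F-F'$, and an equation stands for two inequalities.

- **(T1)** For each cell $c$: $\;2\lambda_c+1=0$, $\;2\mu_c+1=0$, $\;u_c=z_c$, and $z_c=w_c$.
- **(T2)** For each cell $c$ and each $(y,y')\in\{(u_c,\sigma_c),(v_c,\tau_c)\}$: $\;1\le y\le N$, $\;y'\le N^2$, and
$$y'\ge(2a+1)y-a(a+1)\qquad(a=0,\dots,N).$$
- **(T3)** For each $i\in[k]$: $\;Z_{(i,1),i}\ge0$ and $(XY-Z)_{(i,1),i}\ge0$.
- **(T4)** For each forbidden pattern lying in a row:
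$$\sum_l\big(\sigma_{c_l}-2a_lu_{c_l}+a_l^2\big)\ge1 .$$
For a pattern lying in a column, impose the same inequality with $w$ in place of $u$.

Each condition in (T1), (T2) and (T4) involves a single row of $X$, a single column of $X$, or a single column of $Y$. In particular, a pattern in board row $i$ uses row $(i,1)$ of $X$, and a pattern in board column $j$ uses column $(j,1)$. Each condition in (T3) involves one entry of $A$ or of $B$. By (1), all the conditions are tests. They satisfy $\|g\|_1\le12N^2\le R$.

*Proof of (i).* Given a solution $x$, set
$$u_c=v_c=w_c=z_c=x_c,\qquad \sigma_c=\tau_c=x_c^2,\qquad \lambda_c=\mu_c=-\tfrac12 .$$
Set $Z$ and the unused entries to zero. Then (T1) holds. Condition (T2) holds because $(x_c-a)(x_c-a-1)\ge0$ for integers. Every summand of (2) vanishes, which gives (T3). The left side of (T4) is $\sum_l(x_{c_l}-a_l)^2\ge1$. Finally, all entries of $X$, $Y$ and $XY$ have absolute value at most $2kN^2\le R$.

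*Proof of (ii).* Put $\eta=1/R$. Let $x_c\in[N]$ be an integer nearest to $u_c\in[1-\eta,N+\eta]$, and define
$$\delta_c=|u_c-x_c|,\qquad \varepsilon_c=\sigma_c-u_c^2+\eta .$$
We have the identity $(2a+1)y-a(a+1)=y^2+(y-a)(a+1-y)$. Applying (T2) with $a=\lfloor y\rfloor$ gives
$$\varepsilon_c\ge\delta_c(1-\delta_c)\ge\delta_c/2\ge0,\qquad \tau_c\ge v_c^2-\eta .$$
Also $|\sigma_c|,|\tau_c|\le2N^2$, and $\lambda_c,\mu_c$ are within $\eta/2$ of $-\tfrac12$. Therefore
$$
\begin{aligned}
\sigma_c\mu_c+u_cv_c+\lambda_c\tau_c
&\le u_cv_c-\tfrac12(\sigma_c+\tau_c)+2N^2\eta\\
&\le-\tfrac12(u_c-v_c)^2-\tfrac12\varepsilon_c+3N^2\eta .
\end{aligned}
$$
By (T3), the sum (2) is at least $-2\eta$. So in every board row,
$$\sum_c\varepsilon_c\le6kN^2\eta+4\eta\le0.1 .$$
It follows that $\delta_c\le0.2$ and $\sigma_c-u_c^2\le0.1$ for every cell. Hence
$$\sigma_c-2x_cu_c+x_c^2=(\sigma_c-u_c^2)+\delta_c^2\le0.14 .$$
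Since $|w_c-u_c|\le2\eta$, replacing $u_c$ by $w_c$ on the left adds at most $4N\eta\le0.04$.

If $x$ matched a forbidden pattern, the left side of the corresponding condition (T4) would be at most $3\cdot0.18<1-\eta$. This contradicts the hypothesis, so $x$ is a solution. ∎

Both reductions below impose bounds on absolute values, so we shift the tests. For a test $(e,g)$ put $\hat g=g-R^2\chi_e$. For a row test and any unitriangular $A$,
$$
(B\hat g)_e=(Bg)_e-R^2 .
\tag{3}
$$
For the matrix of part (i) we have $0\le(Bg)_e\le R^2$, and therefore
$$
|(B\hat g)_e|\le R^2,\qquad \|B\hat g\|_\infty\le2R^3 .
\tag{4}
$$
For column tests, (3) and (4) hold with $A^{\mathsf T}$ in place of $B$.

## 4. Nonnegative rank

### The construction

We work in $\mathbb R^{J\times\{+,-\}}$, which has dimension $12k$. The index $(e,\pm)$ has level $\ell(e)$. For $d,y\in\mathbb R^J$, let $[d;y]$ be the vector whose coordinate $(e,\pm)$ is $d_e\pm y_e$. Then $[d;y]\ge0$ exactly when $|y_e|\le d_e$ for all $e$, and
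$$\langle[d;y],[d';y']\rangle=2\langle d,d'\rangle+2\langle y,y'\rangle .$$
For a $J\times J$ matrix $G$, define the linear map $\Phi_G$ by $\Phi_G[d;y]=[d;Gy]$. If $B=A^{-1}$, then $\Phi_{A^{\mathsf T}}$ is the inverse transpose of $\Phi_B$.

Let $W$ be the unitriangular matrix on $J\times\{+,-\}$ with $W_{ab}=R$ whenever $\ell(a)<\ell(b)$. Form two lists $\mathcal P$ and $\mathcal Q$ of integer vectors:

1. Put the columns of $W$ in $\mathcal P$ and the rows of $W$ in $\mathcal Q$.
2. For each $e\in J$, put $t_e=[\chi_e;0]$ in both lists.
3. For each test $(e,g)$, form the vector
$$\Big[\,R^2\chi_e+2R^3\sum_{f\ne e}\chi_f\;;\;\hat g\,\Big].$$
Put it in $\mathcal P$ for a row test and in $\mathcal Q$ for a column test.

Let $M=(\langle q,p\rangle)_{q\in\mathcal Q,\,p\in\mathcal P}$. Both lists span the space, so $\operatorname{rank}M=12k$. The dimensions of $M$ and the absolute values of its entries are at most $R^{O(1)}$.

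**Lemma 5.** If the tiling instance is solvable, then $M$ is nonnegative and $\operatorname{rank}_+M=12k$.

*Proof.* Take $A$ from Proposition 4(i) and let $B=A^{-1}$. Since $\langle q,p\rangle=\langle\Phi_{A^{\mathsf T}}q,\Phi_Bp\rangle$, it suffices to show that all the vectors $\Phi_Bp$ and $\Phi_{A^{\mathsf T}}q$ are nonnegative.

The map $\Phi_B$ sends column $(e,\pm)$ of $W$ to
$$\Big[\tfrac12\chi_e+R\sum_{\ell(f)<\ell(e)}\chi_f\;;\;\pm\tfrac12B\chi_e\Big].$$
This is nonnegative because $B$ is unitriangular with entries bounded by $R$. The vectors $t_e$ are fixed by $\Phi_B$. The images of the test vectors are nonnegative by (4).

The same argument applies to $\mathcal Q$, with $A^{\mathsf T}$ in place of $B$ and the order of the levels reversed. ∎

**Lemma 6.** There is an absolute integer constant $C_0\ge1$ with the following property. If $M$ is entrywise within $\gamma=R^{-C_0}$ of a matrix of nonnegative rank at most $12k$, then the tiling instance is solvable.

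*Proof.* Call a vector or matrix *bounded* if its entries have absolute value at most $R^{O(1)}$. Write $F\approx F'$ if the entries of $F-F'$ have absolute value at most $R^{O(1)}\gamma$. The implied constants are absolute and do not depend on $C_0$, which we choose last.

The dimension $12k$ is less than $R$, so multiplication by a bounded square matrix preserves both boundedness and $\approx$. A bounded unitriangular matrix $I+E$ has the bounded inverse $I-E+E^2$. We use these facts a fixed number of times in succession.

By hypothesis, we can attach nonnegative vectors $p',q'\in\mathbb R^{J\times\{+,-\}}$ to the members of $\mathcal P$ and $\mathcal Q$ so that
$$|\langle q',p'\rangle-\langle q,p\rangle|\le\gamma .$$

*Step 1: the factorization is close to a unitriangular change of basis.* Let $U$ have as rows the vectors $q'$ attached to the rows of $W$. Let $V$ have as columns the vectors $p'$ attached to the columns of $W$. Then $UV$ is entrywise within $\gamma$ of the unitriangular matrix $W^2$.

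We use the standard fooling-set argument. For each index $a$ we have $(UV)_{aa}\ge1-\gamma$, so there is an index $\pi(a)$ with $U_{a\pi(a)}V_{\pi(a)a}\ge1/R$. Suppose $\pi(a)=\pi(b)$ with $a\ne b$. Then $(UV)_{ab}(UV)_{ba}\ge R^{-2}$. But one of these two factors is at most $\gamma$ and the other is bounded, which is impossible for large $C_0$. So $\pi$ is a permutation.

Permute the coordinates of all $p'$ and $q'$ so that $\pi$ is the identity. Then rescale each coordinate of the $p'$ by a positive factor, and the same coordinate of the $q'$ by its inverse, so that
$$V_{aa}=1,\qquad U_{aa}\ge1/R .$$
These operations preserve nonnegativity and all inner products $\langle q',p'\rangle$. By nonnegativity,
$$q'_a\le(q'^{\mathsf T}V)_a\approx(q^{\mathsf T}W)_a,\qquad p'_a\le R(Up')_a\approx R(Wp)_a .$$
So all the vectors $p'$ and $q'$ are bounded. Moreover, if $a\ne b$ and $\ell(a)\ge\ell(b)$, then $0\le V_{ab}\le R(UV)_{ab}\le R\gamma$. Hence $V\approx\bar V$ for a bounded unitriangular matrix $\bar V$.

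Put $\Phi=\bar VW^{-1}$ and $\Psi=(\Phi^{-1})^{\mathsf T}$. Both $\Phi$ and $\Psi^{\mathsf T}$ are bounded and unitriangular. From $q'^{\mathsf T}\bar V\approx q^{\mathsf T}W$ we get $q'\approx\Psi q$. In particular $U\approx W\Phi^{-1}$, so $W\Phi^{-1}p'\approx Up'\approx Wp$. We conclude that
$$
p'\approx\Phi p,\qquad q'\approx\Psi q\qquad(p\in\mathcal P,\ q\in\mathcal Q).
\tag{5}
$$

*Step 2: $\Phi$ is close to some $\Phi_B$.* Let $p'_e$ and $q'_e$ be the vectors attached to $t_e$ in $\mathcal P$ and in $\mathcal Q$. By (5) and unitriangularity, their coordinates $(e,+)$ and $(e,-)$ are $\approx1$, and hence at least $1/2$.

For $e\ne f$ we have $\langle q'_e,p'_f\rangle\le\gamma$. By nonnegativity, the coordinates $(e,\pm)$ of $p'_f$ and the coordinates $(f,\pm)$ of $q'_e$ are at most $2\gamma$. Thus
$$\Phi t_e\approx t_e,\qquad\Psi t_e\approx t_e\qquad(e\in J).$$

Define matrices $F$ and $B$ by $\Phi[0;y]=[Fy;By]$. Then $B$ is bounded and unitriangular, because $\Phi$ is. Also
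$$2F_{ef}=\langle t_e,\Phi[0;\chi_f]\rangle\approx\langle\Psi t_e,\Phi[0;\chi_f]\rangle=\langle t_e,[0;\chi_f]\rangle=0 .$$
Hence $\Phi\approx\Phi_B$. Put $A=B^{-1}$. The identity $\Phi^{-1}-\Phi_B^{-1}=\Phi^{-1}(\Phi_B-\Phi)\Phi_B^{-1}$ gives $\Psi\approx\Phi_{A^{\mathsf T}}$.

*Step 3: $A$ nearly passes the tests.* Let $p$ be the vector of a row test $(e,g)$. By (3), coordinate $(e,+)$ of $\Phi_Bp$ equals $(Bg)_e$. Since $\Phi_Bp\approx p'\ge0$, the test has value at least $-R^{O(1)}\gamma$. Column tests are handled in the same way, using $\Phi_{A^{\mathsf T}}q\approx q'\ge0$.

For large $C_0$, every test value is therefore at least $-1/R$, and Proposition 4(ii) applies. ∎

### Proof of Theorem 1

Given a large $r$, put $k=\lfloor r/12\rfloor$, so that $r\le24k$. From a tiling instance of order $k$, construct $M$. If $M$ has a negative entry, Lemma 5 shows that the instance is unsolvable, and we stop. Otherwise form the block-diagonal matrix $M_1=M\oplus I_{r-12k}$. It has rank $r$, and it has nonnegative rank $r$ if the instance is solvable.

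We check that this padding preserves the gap. Suppose a matrix $H\oplus(1)$ is entrywise within $\theta\le1/(2s)$ of a sum of $s$ nonnegative rank-one matrices. Index its last row and column by $0$. Some summand $xy^{\mathsf T}$ has $x_0y_0\ge1/(2s)$. Its entries in the block of $H$ satisfy
$$x_ay_b=\frac{(x_ay_0)(x_0y_b)}{x_0y_0}\le2s\theta^2\le\theta .$$
Deleting this summand shows that $H$ is within $2\theta$ of a matrix of nonnegative rank at most $s-1$.

Apply this observation $r-12k\le11$ times, and then apply Lemma 6. If the instance is unsolvable, $M_1$ is not within $2^{-11}R^{-C_0}$ of any matrix of nonnegative rank at most $r$.

Now multiply $M_1$ by $2^{11}R^{C_0}$. Repeat rows and columns until the matrix is $n\times n$ with entries at most $n$. The result falls in the first case of Theorem 1 if the tiling instance is solvable, and in the second case otherwise. Both $n$ and the construction time are $O((kN)^C)$ for an absolute constant $C$.

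An $O(n^{\alpha r^2})$ algorithm would thus solve Rook Tiling of order $k$ in time $O(N^C+N^{576C\alpha k^2})$. With $\alpha=\beta/(576C)$ and $r$ sufficiently large, this contradicts Lemma 3. ∎

## 5. Lower bounds for psd rank

In Section 4, each index of $J$ used two dimensions. We now give each index one off-diagonal position of an $r\times r$ matrix, which allows $k=\Theta(r^2)$.

### The construction

Equip $\mathbb H_r$ with the inner product $\langle Q,P\rangle=\operatorname{tr}(QP)$. Let $E_{ij}$ be the matrix units, and write $E_i=E_{ii}$. For a pair $e=\{i<j\}$ put
$$\Delta_e=E_i+E_j,\qquad S_e=E_{ij}+E_{ji},\qquad T_e=\sqrt{-1}\,(E_{ij}-E_{ji}),$$
where $T_e$ is used only over $\mathbb C$. The matrices $E_i$, $S_e$ and $T_e$ form an orthogonal basis of $\mathbb H_r$. Write $H[e]=H_{ij}$. For matrices with zero diagonal,
$$\langle H,H'\rangle=2\sum_e\operatorname{Re}\big(H[e]\,\overline{H'[e]}\big).$$

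Assume that $t=\lfloor r/3\rfloor$ satisfies $\binom t2\ge3k$. Choose disjoint sets $V_1,V_2,V_3\subseteq[r]$ of size $t$, and identify each $J_l$ with a set of pairs inside $V_l$. For $y\in\mathbb R^J$ put $S(y)=\sum_{e\in J}y_eS_e$.

For $e\in J$, let $I_{<e}$ be the sum of the $E_i$ with $i\in V_l$ for some $l<\ell(e)$. Define $I_{>e}$ in the same way with $l>\ell(e)$. Call the basis elements $S_e$ with $e\notin J$, and all the $T_e$, *idle*. Put $\Lambda=R^{10}$.

Form two lists $\mathcal P,\mathcal Q$ in $\mathbb H_r$:

1. Put every $E_i$ in both lists.
2. For each idle element $G$, belonging to a pair $e$, put $\Delta_e+G$ in both lists.
3. For each $e\in J$, put $\Delta_e+S_e+\Lambda I_{<e}$ in $\mathcal P$ and $\Delta_e+S_e+\Lambda I_{>e}$ in $\mathcal Q$.
4. For each test $(e,g)$, form the matrix
$$(R^2+R^{-1})\Delta_e+\Lambda(I-\Delta_e)+S(\hat g).$$
Put it in $\mathcal P$ for a row test and in $\mathcal Q$ for a column test.

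Let $M=(\langle Q,P\rangle)_{Q\in\mathcal Q,\,P\in\mathcal P}$. In each list, items 1–3 span $\mathbb H_r$, so $\operatorname{rank}M=D_r$. The matrix $R^2M$ is integral. Its dimensions and the absolute values of its entries are at most $(rR)^{O(1)}$.

**Lemma 7.** If the tiling instance is solvable, then $M$ has a psd factorization of size $r$. In particular, $M$ is nonnegative.

*Proof.* Take $A$ from Proposition 4(i) and let $B=A^{-1}$. Define linear maps $\Phi,\Psi$ of $\mathbb H_r$ that fix the $E_i$ and the idle elements and satisfy
$$\Phi S(y)=S(By),\qquad\Psi S(y)=S(A^{\mathsf T}y).$$
Then $\langle\Psi Q,\Phi P\rangle=\langle Q,P\rangle$. We show that $\Phi P\succeq0$ for all $P\in\mathcal P$. The proof for $\Psi$ and $\mathcal Q$ is symmetric.

The matrices in items 1 and 2 are psd and are fixed by $\Phi$. The image of a matrix in item 3 is
$$(\Delta_e+S_e)+\Big(\Lambda I_{<e}+\sum_{\ell(f)<\ell(e)}B_{fe}S_f\Big).$$
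The first summand is psd, and the second is psd by diagonal dominance.

For item 4 put $y=B\hat g$. The image is
$$\big(R^2\Delta_e+y_eS_e\big)+\Big(R^{-1}\Delta_e+\Lambda(I-\Delta_e)+\sum_{f\ne e}y_fS_f\Big).$$
The first summand is psd by (4). For the second, let $z\in\mathbb F^r$. Each pair $f\ne e$ can be written as $\{i,j\}$ with $j\notin e$, and (4) gives
$$|y_f\,z^*S_fz|\le4R^3|z_i||z_j|\le R^{-2}|z_i|^2+4R^8|z_j|^2 .$$
There are fewer than $R$ pairs in $J$. So these terms total at most
$$R^{-1}\|z\|^2+4R^9\sum_{j\notin e}|z_j|^2 .$$
Since $\Lambda\ge4R^9+R^{-1}$, the second summand is psd. ∎

**Lemma 8.** If $M$ has a psd factorization of size $r$, then the tiling instance is solvable.

*Proof.* *Step 1: the factorization is linear.* This step is standard; compare [5, Section 4]. In an orthonormal basis of $\mathbb H_r$, the defining lists and the psd factors give two factorizations $M=\mathbf Q\mathbf P=\mathbf Q'\mathbf P'$ of inner dimension $D_r=\operatorname{rank}M$. Any two such factorizations differ by an invertible matrix. So there are linear bijections $\Phi,\Psi$ of $\mathbb H_r$ with
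$$
\langle\Psi H,\Phi H'\rangle=\langle H,H'\rangle\qquad\text{for all }H,H'\in\mathbb H_r,
\tag{6}
$$
such that $\Phi P\succeq0$ for $P\in\mathcal P$ and $\Psi Q\succeq0$ for $Q\in\mathcal Q$.

*Step 2: the diagonal.* Two psd matrices have inner product zero exactly when their ranges are orthogonal. By (6), $\langle\Psi E_i,\Phi E_j\rangle$ is $1$ for $i=j$ and $0$ otherwise. We can therefore choose $x_i$ in the range of $\Phi E_i$ and $y_i$ in the range of $\Psi E_i$ with $y_i^*x_i=1$. Then $y_i^*x_j=0$ for $i\ne j$, so $(x_i)$ and $(y_i)$ are dual bases.

The range of $\Phi E_i$ is orthogonal to every $y_j$ with $j\ne i$, so it is the line spanned by $x_i$. Likewise, the range of $\Psi E_i$ is spanned by $y_i$. After rescaling the dual bases,
$$\Phi E_i=x_ix_i^*,\qquad\Psi E_i=y_iy_i^* .$$
Let $K$ be the matrix with columns $x_i$. Replace $\Phi(\cdot)$ by $K^{-1}\Phi(\cdot)(K^{-1})^*$ and $\Psi(\cdot)$ by $K^*\Psi(\cdot)K$. This preserves the conclusions of Step 1 and gives $\Phi E_i=\Psi E_i=E_i$. By (6), both maps now preserve the diagonal of every matrix.

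In the remaining steps we use the fact that every psd matrix $H$ satisfies
$$
|H_{ij}|^2\le H_{ii}H_{jj}.
\tag{7}
$$

*Step 3: the idle elements.* Let $G$ be idle and belong to the pair $e$. The matrices $\Delta_e+\Phi G$ and $\Delta_e+\Psi G$ are psd, and $\Phi G,\Psi G$ have zero diagonal. By (7), $\Phi G$ and $\Psi G$ vanish at all pairs other than $e$ and have modulus at most $1$ at $e$. Their inner product is $2$. Hence $\Phi G=\Psi G$, and this matrix has modulus $1$ at $e$. By (6), it is orthogonal to both $\Phi H$ and $\Psi H$ for every other basis element $H$.

This has two consequences for the matrices $\Phi S_f$ and $\Psi S_f$ with $f\in J$.

- They vanish at every pair $e\notin J$. Indeed, the images of the idle elements belonging to $e$ are nonzero and mutually orthogonal, so they span the zero-diagonal matrices supported on $e$.
- At a pair $e\in J$, all their entries lie on one real line $\omega_e\mathbb R$ with $|\omega_e|=1$. Over $\mathbb R$, take $\omega_e=1$. Over $\mathbb C$, take the line perpendicular to $(\Phi T_e)[e]$.

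We may therefore define real $J\times J$ matrices $A$ and $B$ by
$$(\Phi S_f)[e]=\omega_eB_{ef},\qquad(\Psi S_f)[e]=\omega_eA_{fe}.$$
Applying (6) to the elements $S_f$ with $f\in J$ gives $AB=I$.

*Step 4: triangularity.* Fix $f\in J$. The matrix $\Delta_f+\Lambda I_{<f}+\Phi S_f$ is psd. Every $e\in J\setminus\{f\}$ with $\ell(e)\ge\ell(f)$ contains an index at which the diagonal of this matrix is zero. By (7), $B_{ef}=0$ for all such $e$, and $|B_{ff}|\le1$.

Symmetrically, $A_{fe}=0$ for $e\ne f$ with $\ell(e)\le\ell(f)$, and $|A_{ff}|\le1$. Now $AB=I$ gives $A_{ff}B_{ff}=1$, so $A_{ff}=B_{ff}=\pm1$. Replace $\omega_f$ by $-\omega_f$ wherever this sign is negative. Then $A$ is unitriangular and $B=A^{-1}$.

*Step 5: the tests.* Let $P$ be the matrix of a row test $(e,g)$. Both diagonal entries of $\Phi P$ on $e$ equal $R^2+R^{-1}$, and $(\Phi P)[e]=\omega_e(B\hat g)_e$. By (7),
$$|(B\hat g)_e|\le R^2+R^{-1}.$$
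By (3), the test has value at least $-1/R$. The same argument with $\Psi$ handles the column tests. Proposition 4(ii) now gives a solution of the tiling instance. ∎

### Proof of Theorem 2(a) and (b)

If $M$ has a negative entry, the tiling instance is unsolvable by Lemma 7. Otherwise, multiply $M$ by $R^2$ and repeat rows and columns to obtain a matrix in $\{0,\dots,n\}^{n\times n}$ of rank $D_r$. Its psd rank is at least $r$ by dimension. By Lemmas 7 and 8, it equals $r$ exactly when the tiling instance is solvable. Both $n$ and the construction time are $O((rkN)^C)$ for an absolute constant $C$.

For (a), given a large $r$, put $t=\lfloor r/3\rfloor$ and $k=\lfloor t(t-1)/6\rfloor$. Then $\binom t2\ge3k$ and $k\ge r^2/100$. An $O(n^{\alpha r^4})$ algorithm would solve Rook Tiling of order $k$ in time $O(N^C+N^{10^4C\alpha k^2})$. With $\alpha=\beta/(10^4C)$ and $r$ sufficiently large, this contradicts Lemma 3.

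For (b), start from $k$-Clique as in Section 2 and take $r=9k$. If $M$ has a negative entry, output the identity matrix of order $D_2$ with target $2$. This is a no-instance: $D_2\ge3$, and the dual-basis argument of Step 2 shows that the psd rank of an identity matrix is at least its order. The reduction runs in polynomial time, produces polynomially bounded entries, and has parameter at most $9k$. ∎

## 6. The matching upper bound for psd rank

We use two results from real algebraic geometry.

- By the Tarski–Seidenberg theorem, every first-order formula over the reals with integer coefficients has a computable quantifier-free equivalent.
- By Renegar [8], satisfiability of a Boolean combination of sign conditions on $s$ integer polynomials, in $\nu$ variables, of degree at most $\delta\ge2$ and coefficient length $L$, can be decided with $L^{O(1)}(s\delta)^{O(\nu)}$ bit operations and $(s\delta)^{O(\nu)}$ evaluations of the Boolean combination.

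*Proof of Theorem 2(c).* Let $d=\operatorname{rank}M$. Accept if $d=0$ and reject if $d>D_r$. Otherwise compute, in polynomial time, a rational rank factorization $M_{ab}=\langle u_a,v_b\rangle$ with $u_a,v_b\in\mathbb Q^d$.

We claim that $M$ has psd rank at most $r$ exactly when there are linear maps $\Pi:\mathbb H_r\to\mathbb H_r$ and $\Theta:\mathbb H_r\to\mathbb R^d$ with these properties:

1. For each column $b$, there is a $P_b\succeq0$ with $\Pi P_b=P_b$ and $\Theta P_b=v_b$.
2. For each row $a$, there is a $Q_a\succeq0$ with $\langle Q_a,\Pi H\rangle=\langle u_a,\Theta\Pi H\rangle$ for all $H\in\mathbb H_r$.

If both properties hold, taking $H=P_b$ gives $\langle Q_a,P_b\rangle=\langle u_a,v_b\rangle=M_{ab}$.

Conversely, take a psd factorization $(Q_a),(P_b)$. Let $\Pi$ be the orthogonal projection onto the span of the $P_b$. Let $U^+$ be a left inverse of the matrix with rows $u_a$, and put
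$$\Theta H=U^+\big(\langle Q_a,H\rangle\big)_a .$$
Then $\Theta P_b=v_b$, which gives property 1. The identity $\langle Q_a,H\rangle=\langle u_a,\Theta H\rangle$ holds for each $H=P_b$, and hence on the range of $\Pi$. This gives property 2 and proves the claim.

Use coordinates in the basis of Section 5. For a single column, property 1 is a first-order formula in $(\Pi,\Theta,v_b)$ that depends only on $r$ and $d\le D_r$. For a single row, the same is true of property 2 in $(\Pi,\Theta,u_a)$. Eliminate the quantifiers from these two formulas once, in time depending only on $r$, and then substitute the vectors $u_a$ and $v_b$.

The result is a Boolean combination of sign conditions on at most $f_1(r)(m+n)$ polynomials of degree at most $f_1(r)$, for a computable $f_1$. Its only variables are the at most $2D_r^2=O(r^4)$ entries of $\Pi$ and $\Theta$. After clearing denominators, Renegar's algorithm decides it in time $f(r)(mn)^{O(r^4)}L^{O(1)}$. ∎
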